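\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Integrability of reductions of the Bogoyavlenskii lattice]{Integrability of reductions of the Bogoyavlenskii lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Svinin's constraints for the Bogoyavlenskii lattice, with arbitrary parameters, define translations on Jacobians, and we find the genus and a complete set of integrals. All these reductions are Liouville integrable once the parameters are included in the phase space. Without this extension the conjectured Liouville integrability fails in the class of rational Poisson brackets: the simplest reductions of the Volterra lattice have it if and only if their order is even or at most five.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Bogoyavlenskii lattice \cite{bog}, \cite{narita}
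\begin{equation}
a_i^{\prime}=a_i\left(\sum_{j=1}^na_{i-j}-\sum_{j=1}^na_{i+j}\right),
\label{Bl}
\end{equation}
which for $n=1$ is the Volterra lattice. The main theorem of Svinin's paper \cite{S08} says that periodicity conditions on certain discrete polynomials $I_k$ are compatible with the $n$th discrete KP hierarchy. For (\ref{Bl}) it produces constraints, labelled by two integers $l$ and $p$, which express $a_{i+N}$ rationally through $a_i,\ldots,a_{i+N-1}$. The lattice then becomes a system of ordinary differential equations on $\mathbb{C}^N$, and the shift of $i$ becomes a birational symmetry of it. We call this pair a reduction. Two conjectures were made in \cite{S08}: that the $I_k$ supply enough integrals, and that the reductions are Liouville integrable with shift-invariant integrals.

Compatibility is now well understood. Explicit forms of the constraints, free parameters $c_1,\ldots,c_l$ and Lax pairs were found in \cite{S09}, \cite{S14}. Mikhailov \cite{mikh} recently proved compatibility for general difference Lax operators, including noncommutative ones, and stated the number of integrals for the Volterra lattice. Less is known about integrability. Explicit integrals for $n=1$ are given in \cite{S16}, \cite{S26}, and in \cite{S16} both the completeness of the Lax integrals and the existence of a Poisson structure are named as open problems. The case $n=l=1$, $p<0$ leads to the equation of Demskoi, Tran, van der Kamp and Quispel \cite{dtkq}, which Hone, Kouloukas and Quispel \cite{hkq} lifted to a Liouville integrable system. Another Liouville integrable family attached to the Volterra lattice is studied in \cite{hrv}.

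Our aim is to strengthen compatibility to integrability for all $n$ and $l$, and to decide both conjectures. We call a rational vector field or a birational map on $\mathbb{C}^N$ {\it Liouville integrable} if it preserves a rational Poisson bracket of generic rank $2k$ and has $N-k$ independent rational integrals in involution. Some such global requirement is needed, since locally every nonvanishing vector field is integrable.

Theorem 1 identifies the phase space of each reduction with a family of Jacobians of genus
\begin{equation}
g=\frac{N+1-\gcd(n+1,p)-\gcd(n,p)}{2},
\label{genus}
\end{equation}
on which the shift and the flows are linear. This proves the first conjecture. Theorem 2 gives Liouville integrability on $\mathbb{C}^{N+l}$, with the $c_j$ as additional variables, and in several cases on $\mathbb{C}^N$ itself. Theorem 3 shows that the second conjecture, understood as above, is false in general.

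As an illustration, take the Volterra lattice with the constraint
\begin{equation}
a_{i+N}=a_i\,\frac{a_{i+2}+\cdots+a_{i+N-1}}{a_{i+1}+\cdots+a_{i+N-2}},\qquad N\geq 3.
\label{Vplus}
\end{equation}
It is solved by theta functions of genus $\lfloor (N-1)/2\rfloor$ for every $N$. It is Liouville integrable for $N=3$, $N=5$ and all even $N$, but not for $N=7,9,11,\ldots$

Section \ref{sec:con} recalls the constraints, and Section \ref{sec:curves} describes their spectral curves. Theorems 1, 2 and 3 are derived in Sections \ref{sec:int}, \ref{sec:pois} and \ref{sec:vol}, respectively.

\section{Constraints for the Bogoyavlenskii lattice}
\label{sec:con}

The facts in this section are known \cite{S08}, \cite{S14}. We derive them in the form needed below. The linear equation
\begin{equation}
z(\psi_{i+1}-\psi_i)=a_i\psi_{i-n}
\label{lin}
\end{equation}
has a unique solution in formal series $\psi_i=1+O(z^{-1})$ with $\psi_0=1$. Let $W_i$ be the span of $z^j\psi_{i+jn}$, $j\geq0$, and let $H^{(s)}(i)$ be the unique element of $W_i/\psi_i$ of the form $z^s+O(z^{-1})$. The hierarchy of (\ref{Bl}) is
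\begin{equation}
\partial_s\ln(\psi_{i+1}/\psi_i)=H^{(s)}(i+1)-H^{(s)}(i),\qquad \partial_s=\partial/\partial t_s,
\label{hier}
\end{equation}
and (\ref{Bl}) is its first flow.

Fix integers $l\geq1$ and $p$, and constants $c=(c_1,\ldots,c_l)$. There is a unique series
\begin{equation}
w(i)=z^l+c_1z^{l-1}+\cdots+c_l-\sum_{k\geq1}I_k(i)z^{-k}
\label{w}
\end{equation}
such that $w(i)\psi_{i+p}\in W_i$. The constraint requires that $w(i)$ be independent of $i$. The constraints of \cite{S08} are those with $c=0$.

This requirement is equivalent to the single equation
\begin{equation}
I_1(i+1)=I_1(i).
\label{con}
\end{equation}
Indeed, $zW_{i+n}$ and $zW_{i+n+1}$ lie in $W_i$. Hence, by (\ref{lin}), $W_i$ contains
\[
z\left(w(i+n+1)-w(i)\right)\psi_{i+p+n+1}-z\left(w(i+n)-w(i)\right)\psi_{i+p+n}.
\]
If $k\geq2$ and $I_1,\ldots,I_{k-1}$ do not depend on $i$, this series is $O(z^{1-k})$ and so vanishes. Its leading coefficient shows that $I_k$ does not depend on $i$.

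Iterating (\ref{lin}), one can expand $\psi_{i+p}$ in the series $z^{-k}\psi_{i+(m-k)n}$, $k\geq0$, for any $m\geq0$. Let ${\cal I}_m(i)$ be the coefficient with $k=m+1$. Then $I_1=\sum_{m=0}^lc_{l-m}{\cal I}_m$, where $c_0=1$. For $p\geq mn$ the iteration gives
\[
{\cal I}_m(i)=\sum a_{i+k_0}\cdots a_{i+k_m},
\]
summed over $k_0\geq0$, $k_j-k_{j-1}\geq n+1$, $k_m\leq p-1$. For $p<mn$ it gives
\[
{\cal I}_m(i)=(-1)^{m+1}\sum_{0\leq k_0\leq\cdots\leq k_m<mn-p}\;\prod_{j=0}^ma_{i+p+k_j-jn}.
\]
If $ln\leq p\leq l(n+1)$, then ${\cal I}_l=0$, and (\ref{con}) is empty, a periodicity condition, or a constraint with smaller $l$. The value $p=0$ gives the classical stationary equations of the hierarchy. We consider all the other values of $p$:
\begin{enumerate}
\item $p>l(n+1)$, and then $N=p$;
\item $p<ln$, $p\neq0$, and then $N=2ln-p$.
\end{enumerate}
In both cases $I_1$ is a polynomial in $N$ consecutive variables, of degree one in the first and in the last of them. So (\ref{con}) defines a birational map of $\mathbb{C}^N$.

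\section{Spectral curves}
\label{sec:curves}

\subsection{Newton polygon}

Put $x=1/z$, $y=w/z^l$ and $r=ln-p$. Let $\Delta$ be the quadrilateral with vertices
\begin{eqnarray*}
(0,1),\;(0,0),\;(l,0),\;(-r,n+1)&\quad&\mbox{in case (i)},\\
(0,n+1),\;(0,n),\;(r,0),\;(r+l,0)&\quad&\mbox{in case (ii)}.
\end{eqnarray*}
It has a vertical side, a horizontal side $E$, and two further sides $A$ and $B$. In both cases their primitive inner normals, multiplied by the lattice lengths, are
\[
(1,0),\qquad (0,l),\qquad -(n+1,\,l+r),\qquad (n,r).
\]
The lattice lengths are thus $1$, $l$, $d_A=\gcd(n+1,p)$ and $d_B=\gcd(n,p)$. Twice the area is $l(n+1)-r$ in case (i) and $l(n+1)+r$ in case (ii), that is, $N+l$. By Pick's formula the number of interior lattice points is the number $g$ in (\ref{genus}). Let ${\cal G}$ be the span of the corresponding monomials $x^jy^k$.

Consider polynomials $F(x,y)$ with Newton polygon $\Delta$, normalized by $F(0,y)=y-1$ in case (i) and $F(0,y)=y^n(y-1)$ in case (ii). Call $F$ nondegenerate if the curve $F=0$ is smooth in $(\mathbb{C}^*)^2$ and the polynomial of each side has simple roots. We use the following standard facts about such $F$ \cite{khov}. The curve is irreducible, its smooth completion $C$ has genus $g$, and the holomorphic differentials on $C$ are
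\begin{equation}
\frac{G\,dx}{xyF_y},\qquad G\in{\cal G}.
\label{hol}
\end{equation}
The added points correspond to the roots of the side polynomials. At each of them $({\rm ord}\,x,{\rm ord}\,y)$ is the primitive inner normal of the side.

The vertical side gives a point $P_\infty$, where $x$ is a local parameter and $y=1$. The side $E$ gives a divisor $E$ of degree $l$. A {\it marking} is an enumeration $A_i$, $i\in\mathbb{Z}/d_A$, and $B_i$, $i\in\mathbb{Z}/d_B$, of the remaining added points. With ${\bf A}=\sum A_i/d_A$ and ${\bf B}=\sum B_i/d_B$ we have
\begin{equation}
(z)=-P_\infty+(n+1){\bf A}-n{\bf B},\qquad
(w)=-lP_\infty+E+p{\bf A}-p{\bf B}.
\label{div}
\end{equation}

\subsection{Space of spectral data}

Let ${\cal B}_c$ be the set of nondegenerate $F$ such that
\begin{equation}
F(x,1+c_1x+\cdots+c_lx^l)=O(x^{l+1}).
\label{jet}
\end{equation}
This says that the expansion of $w$ at $P_\infty$ has the form (\ref{w}).

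For $j=1,\ldots,l$, the $j$th column of $\Delta$ contains a lattice point lying on neither $A$ nor $B$. In case (i) take $(j,1)$, and for $p<0$ take $(j,n)$. For $0<p<ln$ take $(j,0)$ if $j>r$. If $j\leq r$, the column has length $1+jp/(r(r+l))>1$ and so contains an interior point.

The conditions (\ref{jet}) form a triangular linear system for the coefficients at these $l$ points. The other coefficients outside the vertical side are free, and their number is
\[
g+(1+l+d_A+d_B)-2-l=N-g.
\]

A generic solution is nondegenerate. The sides $A$ and $B$, and in case (i) also $E$, have simple roots because their unnormalized coefficients are free. The rightmost vertex has abscissa greater than $l$, so its coefficient can be varied alone. By Sard's theorem a generic value of it makes the curve smooth and, in case (ii), makes the roots on $E$ simple.

Thus ${\cal B}_c$ has dimension $N-g$ for every $c$. Marked curves also form an open subset of $\mathbb{C}^{N-g}$, since the free coefficients on $A$ and $B$ can be replaced by the ordered roots. Let ${\cal X}_c$ be the variety of pairs consisting of a marked curve and a divisor class $[D]$ of degree $g$ on it. It is smooth and irreducible, of dimension $N$.

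\section{Integration of the reductions}
\label{sec:int}

We adapt Krichever's construction of commuting difference operators \cite{krich}. Markings and Pick's formula play the same role here as in the theory of dimer models \cite{gk}, \cite{fock}.

Take a point of ${\cal X}_c$ such that $L(D+Z)=0$ for every divisor $Z$ of degree $-1$ supported on $P_\infty$, $A_i$, $B_i$. This excludes countably many proper subvarieties. There are then unique effective divisors $D_i$ with
\[
D_0\sim D,\qquad D_{i+1}\sim D_i+A_i-B_i.
\]
They avoid the points just listed, and $\dim L(D_i+kP_\infty)=k+1$ for $k\geq0$. Define functions $\psi_i$ on $C$ by
\[
\psi_0=1,\qquad \psi_i(P_\infty)=1,\qquad (\psi_{i+1}/\psi_i)=D_{i+1}-D_i+B_i-A_i.
\]
From (\ref{div}) we get
\begin{eqnarray}
(z\psi_{i+n}/\psi_i)&=&D_{i+n}-D_i-P_\infty+A_{i+n},\label{d1}\\
(z\psi_{i+n+1}/\psi_i)&=&D_{i+n+1}-D_i-P_\infty+B_{i+n},\label{d2}\\
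(w\psi_{i+p}/\psi_i)&=&D_{i+p}-D_i-lP_\infty+E.\label{d3}
\end{eqnarray}
The difference of the functions in (\ref{d2}) and (\ref{d1}) is regular at $P_\infty$, so it lies in $L(D_i)=\mathbb{C}$. Calling it $a_{i+n}$, we obtain (\ref{lin}). By (\ref{d1}) the functions $z^j\psi_{i+jn}/\psi_i$, $0\leq j\leq k$, form a basis of $L(D_i+kP_\infty)$. Hence (\ref{d3}) gives $w\psi_{i+p}\in W_i$, and the sequence $a_i$ satisfies (\ref{con}). The construction is algebraic, so each $a_i$ is a rational function on ${\cal X}_c$. The shift of $i$ is induced by the automorphism
\begin{equation}
(F,A_i,B_i,[D])\mapsto(F,A_{i+1},B_{i+1},[D+A_0-B_0]).
\label{shift}
\end{equation}

To obtain the flows, let $\Psi$ be the Baker--Akhiezer function with poles $D_0$ and expansion $\exp(\sum t_sz^s)(1+O(z^{-1}))$ at $P_\infty$. Build $\psi_i(t)$ from its zero divisor $D_0(t)=\gamma_1+\cdots+\gamma_g$. Then $\partial_s\ln(\Psi\psi_i)=z^s+O(z^{-1})$ lies in $L(D_i(t)+sP_\infty)$. It therefore equals $H^{(s)}(i)$, which proves (\ref{hier}). For a holomorphic differential $\eta$, the residue theorem applied to $H^{(s)}(0)\eta$ gives
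\begin{equation}
\sum_{j=1}^g\eta(\partial_s\gamma_j)={\rm res}_{P_\infty}z^s\eta.
\label{abel}
\end{equation}
So $\partial_s$ is a constant vector field on the Jacobian. A nonzero $\eta$ vanishes at $P_\infty$ to order at most $2g-2$. Hence $\partial_1,\ldots,\partial_{2g-1}$ span the tangent space of the Jacobian.

It remains to show that this is the general solution. The sequence $a_i$ determines the series $\psi_i$ and $w$. The series $w$ determines the irreducible polynomial $F$, and then the series $\psi_i$ determine functions on $C$. The divisors of $\psi_{i+1}/\psi_i$ give the marking. Finally, $D_0$ is the polar divisor, away from $P_\infty$, of a generic element of $W_0$ of high order. So the $a_i$ separate very general points of ${\cal X}_c$, and therefore generate its function field.

Suppose that, for some $k<N$, the function $a_k$ were algebraic over $\mathbb{C}(a_0,\ldots,a_{k-1})$. By (\ref{shift}), every block of consecutive $a_i$ would then have transcendence degree at most $k$. This contradicts $\dim{\cal X}_c=N$. Thus $a_0,\ldots,a_{N-1}$ are algebraically independent. The denominators that arise in solving (\ref{con}) are then nonzero, so these $N$ functions generate all the $a_i$. We have proved the following.

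{\bf Theorem 1.} For all $n,l\geq1$, all $p$ in cases (i) and (ii), and all $c$, the map $(a_0,\ldots,a_{N-1}):{\cal X}_c\rightarrow\mathbb{C}^N$ is birational. The coefficients of $F$ are rational integrals of the shift and of all flows, and $N-g$ of them are independent. The components of their generic level set are birational to the Jacobian of $C$, whose dimension is (\ref{genus}). The shift acts by (\ref{shift}). The flows are linear and span the tangent spaces of the Jacobians.

Since $w$ determines $F$, the $I_k$ generate the same field as the coefficients of $F$. They therefore form a complete set of integrals, as conjectured in \cite{S08}.

For example, take $n=l=1$, $p=4$, $c=0$, and put $u_k=a_{i+k-1}$. Eliminating $\psi$ gives $F=(y-1)(1+Px)+Jx^2y-Kx^3y^2$, where $J=u_1(u_3+u_4)+u_2u_4$ and
\[
K=\frac{u_1u_2u_3u_4}{u_2+u_3},\qquad
P=\frac{(u_1+u_2+u_3)(u_2+u_3+u_4)}{u_2+u_3}
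\]
are the three integrals found in \cite{S08}. For $n=2$, $l=1$ and $p=4$ or $p=-1$, formula (\ref{genus}) gives the genera $1$ and $2$ reported in \cite{S16}.

\section{Poisson brackets}
\label{sec:pois}

We use brackets in separated variables, an idea which goes back to Veselov and Novikov \cite{vn} (see also \cite{vanh}, \cite{gk}). Let ${\cal B}$ be either one ${\cal B}_c$ or the union of all of them. By Theorem 1 the corresponding variety ${\cal X}$ is birational to $\mathbb{C}^N$ or to $\mathbb{C}^{N+l}$. The set ${\cal B}$ is open in the projectivization of its linear span ${\cal F}$. Suppose that a rational function $\varphi(x,y)$ satisfies
\begin{equation}
\varphi^{-1}{\cal G}\subset{\cal F}.
\label{phi}
\end{equation}
The subspaces $\mathbb{C}F+\varphi^{-1}{\cal G}$ then fibre an open subset of ${\cal B}$ into leaves of dimension $g$. For a vector $\delta$ tangent to a leaf, acting at fixed $x$, put
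\[
\eta(\delta)=\varphi\,\frac{\delta y}{y}\,\frac{dx}{x}=-\frac{\varphi\,\delta F\,dx}{xyF_y}.
\]
By (\ref{hol}), $\eta$ is an isomorphism onto the space of holomorphic differentials.

Let $\Omega=\varphi\,d\ln x\wedge d\ln y$. On the part of ${\cal X}$ lying over a leaf consider the closed form $\omega=\sum_j\gamma_j^*\Omega$. It vanishes on the Jacobians. For $\xi$ tangent to a Jacobian we have
\begin{equation}
\omega(\xi,\delta)=\sum_{j=1}^g\eta(\delta)(\xi\gamma_j),
\label{pair}
\end{equation}
which is a perfect pairing. So $\omega$ is symplectic and the Jacobians are Lagrangian. Writing $\gamma_j=(x_j,y_j)$, we obtain a rational Poisson bracket of rank $2g$ on ${\cal X}$:
\begin{equation}
\{x_j,y_k\}=\delta_{jk}\frac{x_jy_j}{\varphi(x_j,y_j)},\qquad \{x_j,x_k\}=\{y_j,y_k\}=0.
\label{br}
\end{equation}
Functions constant on the leaves are its Casimirs, and the $\dim{\cal X}-g$ independent coefficients of $F$ are in involution. By (\ref{abel}) and (\ref{pair}), a Hamiltonian of $\partial_s$ is the coefficient of $x^s$ in the expansion of $U(x,y)$ at $P_\infty$, where $yU_y=\varphi$.

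Let us show that the shift preserves (\ref{br}). Pull $\Omega$ back to the family of curves over a symplectic leaf. Near any point of $C$ choose coordinates $(t,u)$, monomial in $x$ and $y$, such that $t$ is a local coordinate on $C$. At an added point take $t$ vanishing there. Then $\Omega=dt\wedge\vartheta$, where $\vartheta(\delta)\,dt=\eta(\delta)$. Hence $\Omega$ is holomorphic. At an added point $\psi_1$ is a power of $t$ times a unit, so $d\ln\psi_1\wedge\Omega$ is holomorphic there too. The poles of this 3-form thus lie on $D_1$ and $D_0$. The residue theorem on $C$ says that the forms $\omega$ built from $D_1$ and from $D_0$ coincide, as required.

Thus (\ref{phi}) implies Liouville integrability of both the flow and the shift. We apply this in three ways.

First, for the union of all ${\cal B}_c$ we can take $\varphi=1$. The Hamiltonian of (\ref{Bl}) is then $c_1$.

Second, let $l=1$ and let $n+1$ divide $p$. The first component of every primitive inner normal of $\Delta$ is then at least $-1$. So $x{\cal G}$ is supported in $\Delta$, and its elements are $O(x^2)$. Hence $\varphi=1/x$ satisfies (\ref{phi}) for each ${\cal B}_c$. The Hamiltonian is $-I_1$, up to a constant.

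Third, let $l=1$. The scaling $(a_i,c_1)\mapsto(\lambda a_i,\lambda c_1)$ acts by $x\mapsto x/\lambda$ and preserves the bracket with $\varphi=1$. The bracket descends to the quotient, which we identify with a slice $c_1={\rm const}\neq0$. Its rank remains $2g$, because the coefficient at the rightmost vertex is a Casimir of nonzero weight. The shift, the $N-g$ independent integrals of weight zero, and the field $\partial_1/c_1$ with Hamiltonian $\ln c_1$ all descend.

{\bf Theorem 2.} In the setting of Theorem 1, the flow (\ref{Bl}) and the shift are Liouville integrable on $\mathbb{C}^{N+l}$, with coordinates $a_0,\ldots,a_{N-1},c_1,\ldots,c_l$. They have a common bracket of rank $2g$ and common integrals. For $l=1$ the same holds on $\mathbb{C}^N$, with $c_1$ fixed, if $n+1$ divides $p$ or if $c_1\neq0$.

\section{Reductions of the Volterra lattice}
\label{sec:vol}

We now treat the reductions of \cite{S08} with $n=l=1$ and $c=0$. For $p=N$ the constraint is (\ref{Vplus}). For $p=2-N$ it is
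\begin{equation}
a_{i+N-1}(a_{i+2}+\cdots+a_{i+N})=a_{i+1}(a_i+\cdots+a_{i+N-2}).
\label{Vminus}
\end{equation}
Even $N$ is covered by Theorem 2, so let $N=2g+1$. Then $d_A=d_B=1$, and the two spectral polynomials are
\[
F=yT-(1+\rho x)-\kappa x^{2g}y^2,\qquad F=y^2-yT+\kappa x^{2g}(1+\rho x).
\]
Here $T=1+\varepsilon\rho x+h_2x^2+\cdots+h_gx^g$, with $\varepsilon=1$ for (\ref{Vplus}) and $\varepsilon=0$ for (\ref{Vminus}). The space ${\cal G}$ is spanned by $xy,\ldots,x^gy$. For $p=3$, $-1$, $5$, $-3$ condition (\ref{phi}) holds with
\[
\varphi=\frac{1}{xy},\qquad\frac{y}{x},\qquad\frac{xy}{y-1},\qquad\frac{y}{x^3},
\]
respectively. In the third case one takes $U=x\ln((1-y)/x^2)$. This settles $N=3$ and $N=5$. From now on $g\geq3$.

\subsection{Density of orbits}

Rescaling $x$ we make $\rho=1$. Thus ${\cal B}_0=\mathbb{C}^*\times{\cal B}^{\prime}$, where ${\cal B}^{\prime}$ has coordinates $\kappa,h_2,\ldots,h_g$. In both cases the curve is
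\[
Y^2=f(x)=T^2-4\kappa x^{2g}(1+x).
\]
Its finite branch points solve $R=1$, where $R=T^2/(4\kappa x^{2g}(1+x))$. We have
\[
\partial_x\ln R=\frac{S}{x(1+x)T},\qquad S=2x(1+x)T_x-(2g+(2g+1)x)T.
\]
The parameter $h_g$ enters $S$ only through the leading term $-h_gx^{g+1}$, and $S(0)=-2g$. So generically $S$ has $g+1$ simple roots $e_0,\ldots,e_g$, none of which is a root of $x(1+x)Tf$. Since $\partial\ln R(e_m)/\partial h_j=2e_m^j/T(e_m)$ for $j=2,3$, the critical values $R(e_m)$ are generically distinct.

The monodromy group of $R$ therefore contains a transposition. It is transitive and contains a $2g$-cycle, coming from $R=\infty$, so it is doubly transitive. Hence it is the full symmetric group of degree $2g+1$. For algebraically independent $\kappa,h_2,\ldots,h_g$, so is the Galois group of $f$ over $\mathbb{Q}(\kappa,h_2,\ldots,h_g)$. Zarhin's theorem \cite{zarhin} states that, in characteristic zero, the Jacobian of $Y^2=f(x)$ has endomorphism ring $\mathbb{Z}$ if $\deg f\geq5$ and the Galois group of $f$ is symmetric or alternating. So a very general Jacobian of our family is simple.

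The shift has infinite order. To see this, linearize it at the fixed point $a_i=1$. For (\ref{Vplus}) the trace is $1/(N-2)$, which is not an algebraic integer. For (\ref{Vminus}) the trace is $-N$, while one eigenvalue is $1$. In neither case can all eigenvalues be roots of unity. Hence $A_0-B_0$ is not a torsion class on a very general curve. Also $\partial_1\neq0$, by (\ref{abel}). It follows that on a very general Jacobian every orbit of the shift, and every orbit of the flow, is Zariski dense.

\subsection{Variation of periods}

Let ${\cal P}$ be the space of polynomials of degree less than $g$. We identify $q\in{\cal P}$ with the differential $q\,dx/Y$. A tangent vector $\delta$ to ${\cal B}^{\prime}$ is encoded by
\[
v=T\,\delta\ln R=2\,\delta T-T\,\delta\ln\kappa.
\]
This polynomial runs over the space ${\cal V}$ of all $v_0+v_1x+\cdots+v_gx^g$ with $v_1=\varepsilon v_0$.

On the algebra ${\cal A}=\mathbb{C}[x]/(S)$ consider the functional $\langle u\rangle=\sum_mu(e_m)/S_x(e_m)$. Its kernel is ${\cal P}$, and the form $\langle u_1u_2\rangle$ is nondegenerate.

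By Rauch's formula \cite{rauch}, the variation of the period matrix $\tau$, viewed as a bilinear form on ${\cal P}$, is a constant multiple of
\[
\sum_{f(b)=0}\frac{q_1(b)q_2(b)}{f_x(b)}\,\delta b,\qquad\mbox{where}\quad \delta b=-\frac{b(1+b)v(b)}{S(b)}.
\]
Up to sign, this is the sum of the residues of $x(1+x)vq_1q_2/(Sf)$ at the roots of $f$. That function is $O(x^{-2})$ at infinity, so we can sum over the roots of $S$ instead:
\begin{equation}
\delta\tau(q_1,q_2)=\langle\mu vq_1q_2\rangle,\qquad \mu={\rm const}\cdot x(1+x)/f.
\label{dtau}
\end{equation}
Here $\mu$ is invertible in ${\cal A}$, and the products $q_1q_2$ span ${\cal A}$. Hence $\delta\tau=0$ only for $v=0$.

We need one more element of ${\cal A}$, namely
\[
\phi=\frac{1+\beta x}{x^2},\qquad \beta=\frac{2g+1-2\varepsilon}{2g}\neq0.
\]
It is invertible for generic $h_g$. Since $S=-2g\left(1+(\beta+\varepsilon)x+\cdots\right)$, the expression
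\begin{equation}
\Phi(v)=\phi v+\frac{v_0S}{2gx^2}
\label{Phi}
\end{equation}
is a polynomial in ${\cal P}$ for every $v\in{\cal V}$. Therefore $\phi{\cal V}={\cal P}$ in ${\cal A}$.

\subsection{Absence of a suitable bracket}

Suppose that the flow or the shift is Liouville integrable with a bracket of rank $2k$. The poles of the bracket, the set where its rank drops, and the poles of any rational integral are invariant proper subvarieties of ${\cal X}_0$. By density of orbits they miss the generic Jacobian. So the integrals are functions on ${\cal B}_0$, and $N-k\leq N-g$.

The Hamiltonian field of a function on ${\cal B}_0$ is holomorphic near a generic Jacobian. Its projection to ${\cal B}_0$ is constant along this compact fibre. Its flow thus maps fibres isomorphically onto fibres and preserves $\tau$. By (\ref{dtau}) the projection is tangent to the factor $\mathbb{C}^*$. The brackets of the coordinates on ${\cal B}_0$ then form a skew-symmetric matrix of rank at most one, so they vanish. Hence $N-g\leq N-k$.

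Thus $k=g$, and the Jacobians are Lagrangian submanifolds of the symplectic leaves. Locally a generic leaf lies over a $g$-dimensional submanifold $\Sigma\subset{\cal B}_0$. Contraction with the symplectic form gives an isomorphism $\iota$ from each tangent space of $\Sigma$ to ${\cal P}$. Since the symplectic form is closed,
\begin{equation}
\oint_\Gamma\iota\quad\mbox{is a closed 1-form on $\Sigma$ for every cycle $\Gamma$}.
\label{closed}
\end{equation}
We first use (\ref{closed}) to find $\iota$ up to a scalar factor, and then show that no factor is possible.

Write the $a$-periods of $\iota$ as $d\alpha_j$. The $b$-periods $\sum_k\tau_{jk}\,d\alpha_k$ are closed, so $\partial\tau_{jk}/\partial\alpha_m$ is totally symmetric. This is the cubic condition of Donagi and Markman \cite{dm}. Let $\sigma:{\cal P}\rightarrow{\cal V}$ be $\iota^{-1}$ followed by the projection to ${\cal B}^{\prime}$. Its rank is at least $g-1$. By (\ref{dtau}) the form
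\[
M(q_1,q_2,q_3)=\langle\mu\,\sigma(q_1)\,q_2q_3\rangle
\]
is symmetric. On monomials we may therefore move a factor $x$ between any two arguments. So $M=\ell(q_1q_2q_3)$ for a linear functional $\ell$ on polynomials of degree at most $3g-3$.

The functional $\ell$ vanishes on $q_1x^jS$ for $0\leq j\leq g-3$. As $g\geq3$, these products span all multiples of $S$ of degree at most $3g-3$. Thus $\ell(u)=\langle\mu\theta u\rangle$ for some nonzero $\theta\in{\cal A}$, and $\sigma(q)=\theta q$. Now $\phi\theta{\cal P}\subset\phi{\cal V}={\cal P}$, so $\phi\theta$ is orthogonal to ${\cal P}$ and is a nonzero scalar. In particular $\sigma$ is invertible, $\kappa,h_2,\ldots,h_g$ are coordinates on $\Sigma$, and
\[
\iota(\delta)=\lambda\,\Phi(v)\,dx/Y
\]
for some nowhere vanishing function $\lambda$ on $\Sigma$.

Put $\Theta=\ln((T+Y)/(T-Y))$. Differentiation gives $\delta\Theta=v/Y$ at fixed $x$, and $\Theta_x=S/(x(1+x)Y)$. For $\delta_j=\partial/\partial h_j$ we have $v=2x^j$, and for $\delta_0=\kappa\,\partial/\partial\kappa$ we have $v=-T$. So (\ref{Phi}) yields
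\[
\iota(\delta_j)=\lambda\phi\,\delta_j\Theta\,dx,\qquad
\iota(\delta_0)=\lambda\left(\phi\,\delta_0\Theta-\frac{1+x}{2gx}\,\Theta_x\right)dx.
\]
By (\ref{closed}), each differential $\delta_j\iota(\delta_k)-\delta_k\iota(\delta_j)$ has zero periods. For distinct $j,k\geq2$ it equals $2\phi(x^k\delta_j\lambda-x^j\delta_k\lambda)\,dx/Y$. This is holomorphic, so it vanishes, and $\lambda$ depends on $\kappa$ only. Then
\[
\delta_0\iota(\delta_2)-\delta_2\iota(\delta_0)=(\delta_0\lambda)\,\phi\,\frac{2x^2}{Y}\,dx+\frac{\lambda}{2g}\left(1+\frac1x\right)d\left(\frac{2x^2}{Y}\right).
\]
Modulo an exact differential, the right-hand side is
\[
2\left((1+\beta x)\,\delta_0\lambda+\frac{\lambda}{2g}\right)\frac{dx}{Y}.
\]
This is again holomorphic and must vanish. Since $\beta\neq0$, we get $\delta_0\lambda=0$ and then $\lambda=0$. This contradiction completes the proof of our last result.

{\bf Theorem 3.} The reductions (\ref{Vplus}) and (\ref{Vminus}) of the Volterra lattice are Liouville integrable if and only if $N$ is even or $N\leq5$. For odd $N\geq7$, neither the system of ordinary differential equations nor the shift is Liouville integrable, even when taken separately.

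Equation (\ref{Vminus}) has the integral $(a_i+\cdots+a_{i+N-1})\,a_{i+1}\cdots a_{i+N-2}$. Fixing a nonzero value of it gives the equation of \cite{dtkq}, of order $N-1$. The integral has nonzero weight, so its level set in ${\cal B}_0$ projects onto an open subset of ${\cal B}^{\prime}$, and the argument above applies to it unchanged. Hence that equation preserves no rational symplectic form in any even order greater than four.

\section{Conclusion}

We have shown that the reductions of the Bogoyavlenskii lattice in cases (i) and (ii) are linearized on Jacobians, and that they are level sets of the commuting integrals $c_1,\ldots,c_l$ of a Liouville integrable system. For $l=1$ the reduction of \cite{S08} is the zero level of the Hamiltonian. Every other level carries a suitable bracket of its own, but by Theorem 3 the zero level need not.

Theorem 3 concerns rational brackets and integrals. It does not exclude smooth structures near a real invariant torus. We have classified the Liouville integrable reductions with fixed $c$ only for $n=l=1$. In general, (\ref{phi}) is a sufficient condition. The multi-field and non-evolutionary lattices of \cite{S08} have not been treated here.

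\end{document}
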